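\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{other}{Theorem}
\renewcommand{\theother}{\Alph{other}}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\Hm}{\mathcal H_\mu}
\newcommand{\B}{\mathcal B}

\begin{document}

\title{A pointwise estimate for a Hankel matrix acting on Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Hm$ be the Hankel matrix formed by the moments of a positive Borel
measure $\mu$ on $[0,1)$. Girela and Merch\'an completed the description
of the measures for which $\Hm$ is bounded on $H^p$, $1\le p<\infty$. We
give a short self-contained proof of both implications of their theorem,
treating $p=1$ and $p>1$ together. It rests on a pointwise comparison with
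the kernel $1/\max(x,y)$ and uses no duality, no Riesz projection and no
Carleson embedding theorem. The method also gives their results on
M\"obius invariant spaces.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\D$ be the open unit disc and let $H^p$ be its Hardy spaces \cite{D}.
For $f$ analytic in $\D$ we write $M_\infty(t,f)=\max_{|z|=t}|f(z)|$.

Throughout, $\mu$ is a finite positive Borel measure on $[0,1)$ with
moments $\mu_n=\int t^n\,d\mu(t)$. For $f(z)=\sum_{k\ge0}a_kz^k$ put
\[
\Hm(f)(z)=\sum_{n=0}^\infty\Big(\sum_{k=0}^\infty\mu_{n+k}a_k\Big)z^n,
\qquad
I_\mu(f)(z)=\int_{[0,1)}\frac{f(t)}{1-tz}\,d\mu(t),
\]
provided that these expressions define analytic functions in $\D$. When we
call one of these operators bounded on a space, we require its formula to
make sense on the whole space. Finiteness of $\mu$ is no restriction,
since otherwise neither operator is defined on the constant $1$.

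The measure $\mu$ is an \emph{$\alpha$-logarithmic $1$-Carleson measure}
if
\[
\mu([1-h,1))\le C\,h\,\Big(\log\frac eh\Big)^{-\alpha},\qquad 0<h\le1,
\]
for some $C$. For $\alpha=0$ it is called a \emph{Carleson measure}.

The boundedness of $\Hm$ on $H^2$ was characterized by Widom \cite{Wi}.
Galanopoulos and Pel\'aez (for $p=1$) and Chatzifountas, Girela and
Pel\'aez (for $p>1$) obtained the following extension.

\begin{other}[\cite{GP,CGP}]\label{prev}
Let $1\le p<\infty$ and assume that $H^p\subset L^1(d\mu)$. Then $\Hm$ is
bounded on $H^p$ exactly when $\mu$ is a $1$-logarithmic $1$-Carleson
measure \textup{(}if $p=1$\textup{)} or a Carleson measure
\textup{(}if $p>1$\textup{)}.
\end{other}

Girela and Merch\'an \cite[Theorem~1.1]{GM} removed the assumption
$H^p\subset L^1(d\mu)$. Our purpose is to give a simpler proof of the
resulting theorem, without appealing to Theorem~\ref{prev}.

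\begin{theorem}[Girela and Merch\'an]\label{main}
Let $\mu$ be a finite positive Borel measure on $[0,1)$.
\begin{itemize}
\item[(i)] $\Hm$ is bounded on $H^1$ if and only if $\mu$ is a
$1$-logarithmic $1$-Carleson measure.
\item[(ii)] For $1<p<\infty$, $\Hm$ is bounded on $H^p$ if and only if
$\mu$ is a Carleson measure.
\end{itemize}
\end{theorem}

In \cite{GM}, necessity is deduced from norm estimates for functions with
decreasing Taylor coefficients \cite{Pav}, and sufficiency is quoted from
Theorem~\ref{prev}. The sufficiency proofs in \cite{CGP} combine Carleson's
embedding theorem with a duality theorem. For $p=1$ this is
$(VMOA)^*\cong H^1$, and for $p>1$ it is $(H^p)^*\cong H^{p/(p-1)}$, which
depends on the projection theorem of M.~Riesz. A shorter argument for
$p=1$ was found later in \cite{GM2}. It uses the duality between the
little Bloch space and the Bergman space $A^1$, the inclusion of a
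Dirichlet-type space in $H^1$, and again Carleson's theorem.

None of these results is needed. We replace $|f(t)|$ by $M_\infty(t,f)$
and $|1-tz|$ by $\max(1-t,|\arg z|/\pi)$. The integrand of $I_\mu(f)(z)$
then becomes an \emph{increasing} function of $t$, and the integral of such
a function is controlled directly by the numbers $\mu([1-h,1))$. What
remains is the kernel $1/\max(x,y)$, which also gives the lower bound. In
both directions, the logarithm in (i) comes from the identity
\begin{equation}\label{log}
\int_0^1\frac{dy}{\max(x,y)}=\log\frac ex,\qquad 0<x\le1.
\end{equation}
The only fact about $H^p$ that we use without proof is that zeros can be
divided out by a Blaschke product without changing the norm.

The individual tools are classical, and several have been applied to
related operators. Integrals of $M_\infty(t,f)^p$ are used for operators
of Hilbert type in \cite{GGPS,MPR}. Jevti\'c and Karapetrovi\'c \cite{JK}
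extended (i) to a range of spaces, the largest of which is defined by
$\int_0^1M_\infty(t,f)\,dt<\infty$. A Carleson measure is compared with
Lebesgue measure in the part of \cite{GM2} on Bergman spaces, and in the
folklore proof of the analogue of Widom's theorem on $L^2(0,\infty)$
\cite[Proposition~A.1]{PT}. Our test functions are those of \cite{CGP,GM}.
What we add is the reduction of the whole theorem to the two pointwise
bounds \eqref{upper} and \eqref{lower}.

The same idea applies to the M\"obius invariant spaces studied in
\cite{GM}. Let $\varphi_a(z)=(a-z)/(1-\overline az)$ and let $dA$ be
normalized area measure. The Bloch space $\B$, the spaces $Q_s$ ($s>0$)
and the Besov spaces $B^p$ ($1<p<\infty$) have the norms $|f(0)|+\rho(f)$,
where
\begin{gather*}
\rho_{\B}(f)=\sup_{z\in\D}(1-|z|^2)|f'(z)|,\qquad
\rho_{B^p}(f)^p=\int_\D|f'(z)|^p(1-|z|^2)^{p-2}\,dA(z),\\
\rho_{Q_s}(f)^2=\sup_{a\in\D}\int_\D|f'(z)|^2
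\Big(\log\frac1{|\varphi_a(z)|}\Big)^s\,dA(z).
\end{gather*}
Both $Q_s$ and $B^p$ are continuously contained in $\B$ (see
\cite{X,Zhu}). The next statement contains Theorems~1.3 and~1.4 of
\cite{GM}.

\begin{theorem}[Girela and Merch\'an]\label{mob}
Let $T$ be either $\Hm$ or $I_\mu$.
\begin{itemize}
\item[(i)] Given $s_1,s_2>0$, $T$ is bounded from $Q_{s_1}$ into $Q_{s_2}$
if and only if $\mu$ is a $1$-logarithmic $1$-Carleson measure.
\item[(ii)] If $1<p<\infty$ and $T$ is bounded on $B^p$, then $\mu$ is a
$(1-\frac1p)$-logarithmic $1$-Carleson measure.
\end{itemize}
\end{theorem}

Section~\ref{hardy} contains the entire proof of Theorem~\ref{main}, and
Section~\ref{mobius} that of Theorem~\ref{mob}. The constants have not
been optimized.

\section{The action of $\Hm$ on Hardy spaces}\label{hardy}

We first recall an inequality of Hardy and Littlewood and one of Hardy
(see \cite{D}), together with their standard proof.

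\begin{lemma}
If $1\le p<\infty$ and $f(z)=\sum a_kz^k\in H^p$, then
\begin{align}
\int_0^1M_\infty(t,f)^p\,dt&\le\pi\|f\|_{H^p}^p,\label{HL}\\
\sum_{k=0}^\infty\frac{|a_k|}{k+1}&\le\pi\|f\|_{H^1}.\label{Ha}
\end{align}
\end{lemma}

\begin{proof}
For $g(z)=\sum c_kz^k$ put $g^*(z)=\sum|c_k|z^k$. If $g$ is a polynomial,
Cauchy's theorem in the upper half of $\D$ gives
\[
\int_0^1g^*(t)^2\,dt\le\int_{-1}^1g^*(t)^2\,dt
\le\int_0^\pi|g^*(e^{i\theta})|^2\,d\theta=\pi\|g\|_{H^2}^2.
\]
By monotone convergence, $\int_0^1g^*(t)^2\,dt\le\pi\|g\|_{H^2}^2$ for all
$g\in H^2$. If $f\not\equiv0$, write $f=Bg^{2/p}$, where $B$ is a Blaschke
product, $g$ has no zeros and $\|g\|_{H^2}^2=\|f\|_{H^p}^p$
\cite[Theorem~2.5]{D}. Then $M_\infty(t,f)^p\le g^*(t)^2$, which gives
\eqref{HL}. Taking $p=1$ we have $f^*\le(Bg)^*g^*$ on $[0,1)$, and
\eqref{Ha} follows on integrating and using the Cauchy--Schwarz
inequality.
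\end{proof}

To treat (i) and (ii) together, define for $0<x\le1$
\[
w_p(x)=\begin{cases}1/\log(e/x),&p=1,\\ 1,&p>1,\end{cases}
\qquad\text{and}\qquad
K_p=\sup_{0<h\le1}\frac{\mu([1-h,1))}{h\,w_p(h)}.
\]
Theorem~\ref{main} says that $\Hm$ is bounded on $H^p$ if and only if
$K_p<\infty$. This condition will be used through the following case of
Hardy's lemma on integrals of monotone functions.

\begin{lemma}\label{comp}
If $K_p<\infty$ and $\phi\ge0$ is continuous and nondecreasing on $[0,1)$,
then
\[
\int_{[0,1)}\phi\,d\mu\le2K_p\int_0^1\phi(1-x)\,w_p(x)\,dx.
\]
In particular, $\mu_k\le2K_p/(k+1)$ for all $k\ge0$.
\end{lemma}

\begin{proof}
We have $w_p\le1$ and $(xw_1)'=w_1+w_1^2$, so $(xw_p)'\le2w_p$ for every
$p$. Hence $\mu([1-h,1))\le2K_p\int_0^hw_p(x)\,dx$. This is the desired
inequality for the indicator function of $[1-h,1)$. Every nonempty set
$\{\phi\ge\lambda\}$ is an interval of this form, and it remains to
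integrate over $\lambda>0$. For the last assertion take $\phi(t)=t^k$.
\end{proof}

Finally, Fubini's theorem applied to $\sum_{n,k}\int a_kt^{n+k}z^n\,d\mu(t)$
shows that
\begin{equation}\label{rep}
\sum_{k=0}^\infty|a_k|\mu_k<\infty
\quad\Longrightarrow\quad
\Hm(f)\text{ and }I_\mu(f)\text{ are defined and equal.}
\end{equation}
When all $a_k\ge0$, the sum on the left is both $\Hm(f)(0)$ and
$I_\mu(f)(0)$, so it is finite as soon as either function is defined.

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Sufficiency.} Let $K_p<\infty$ and $f\in H^p$. By Lemma~\ref{comp},
\eqref{Ha} and \eqref{rep}, $\Hm(f)$ is defined and equals $I_\mu(f)$. Let
$z=re^{\pm i\pi y}$ with $0\le r<1$ and $0<y\le1$. For $0\le t<1$ we have
$|1-tz|\ge1-t$ and, looking at imaginary parts,
\[
|1-tz|=|e^{-i\pi y/2}-tre^{i\pi y/2}|\ge\sin(\pi y/2)\ge y.
\]
Put $m(x)=M_\infty(1-x,f)$ for $0<x\le1$ and $m(x)=0$ for $x>1$.
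Lemma~\ref{comp}, applied to $\phi(t)=M_\infty(t,f)/\max(1-t,y)$, gives
\begin{equation}\label{upper}
|\Hm(f)(re^{\pm i\pi y})|\le2K_p\,G(y),\qquad
G(y)=\int_0^1\frac{m(x)\,w_p(x)}{\max(x,y)}\,dx.
\end{equation}
Therefore $\|\Hm(f)\|_{H^p}\le2K_p\|G\|_p$, where $\|\cdot\|_p$ is the norm
of $L^p(0,1)$.

If $p=1$, then $\|G\|_1=\|m\|_1$ by \eqref{log}. If $p>1$, the substitution
$x=uy$ gives $G(y)=\int_0^\infty m(uy)\,du/\max(u,1)$, and Minkowski's
inequality yields the familiar bound (cf.\ \cite[Chapter~IX]{HLP})
\[
\|G\|_p\le\|m\|_p\int_0^\infty\frac{u^{-1/p}}{\max(u,1)}\,du
=\frac{p^2}{p-1}\,\|m\|_p.
\]
Since $\|m\|_p\le\pi\|f\|_{H^p}$ by \eqref{HL}, $\Hm$ is bounded on $H^p$.

\smallskip
\emph{Necessity.} Let $\Hm$ be bounded on $H^p$. Fix $0<h\le1$ and put
$b=1-h$. The function
\[
f(z)=\Big(\frac{1-b^2}{(1-bz)^2}\Big)^{1/p}
\]
has norm $1$ in $H^p$ and nonnegative Taylor coefficients, so
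$\Hm(f)=I_\mu(f)$. For $b\le t<1$ and $0<y\le1$ we have
$f(t)\ge(1-b^2)^{-1/p}\ge\frac12h^{-1/p}$ and
$1-t(1-y)\le h+y\le2\max(h,y)$. Thus
\begin{equation}\label{lower}
\Hm(f)(1-y)\ge\frac{\mu([1-h,1))}{4h^{1/p}\max(h,y)}.
\end{equation}
The norm of $y\mapsto1/\max(h,y)$ in $L^p(0,1)$ is at least
$h^{1/p-1}/w_p(h)$. For $p=1$ this is \eqref{log}, and for $p>1$ it follows
by integrating over $(0,h)$ only. Applying \eqref{HL} to $\Hm(f)$, we get
\[
\frac{\mu([1-h,1))}{4h\,w_p(h)}\le\pi\|\Hm(f)\|_{H^p}
\le\pi\|\Hm\|_{H^p\to H^p}.
\]
Hence $K_p\le4\pi\|\Hm\|_{H^p\to H^p}<\infty$.
\end{proof}

\begin{remark}
The case $p=\infty$ \cite[Theorem~1.2]{GM} needs only \eqref{rep}. Let
$S=\sum\mu_n=\int(1-t)^{-1}d\mu(t)$. If $S<\infty$ and $f\in H^\infty$,
then the $a_k$ are bounded, so $\Hm(f)=I_\mu(f)$, and
$|I_\mu(f)|\le S\|f\|_{H^\infty}$. Conversely, $\Hm(1)(r)=I_\mu(1)(r)$
increases to $S$ as $r\to1$. So each operator is bounded on $H^\infty$
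exactly when $S<\infty$.
\end{remark}

\section{The action of $\Hm$ on M\"obius invariant spaces}\label{mobius}

Here Lemma~\ref{comp} bounds the derivative of $\Hm(f)$ by that of the
single function $F(z)=\log\frac e{1-z}$. Bellavita and Stylogiannis
\cite{BS} used such a bound for the classical Hilbert matrix acting on
$H^\infty$.

It is well known that $F\in Q_s$ for all $s>0$. Indeed,
\[
(F\circ\varphi_a)'(z)=-\frac{\zeta}{1+\zeta z}
-\frac{\overline a}{1-\overline az},
\qquad\zeta=\frac{1-\overline a}{1-a},
\]
has Taylor coefficients of modulus at most $2$. A change of variable and
Parseval's formula then give
$\rho_{Q_s}(F)^2\le8\int_0^1(\log\frac1r)^s(1-r^2)^{-1}r\,dr<\infty$.

\begin{proof}[Proof of Theorem~\ref{mob}]
\emph{Sufficiency in \textup{(i)}.} Let $K_1<\infty$ and
$f(z)=\sum a_kz^k\in\B$. Parseval's formula for $f'$ on the circle
$|z|=1-\frac1{2N}$ shows that $\sum_{N\le k<2N}|a_k|^2$ is bounded in $N$.
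Hence $\sum_{N\le k<2N}|a_k|/k=O(N^{-1/2})$, and summing over $N=2^j$ we
get $\sum|a_k|/(k+1)<\infty$. By Lemma~\ref{comp} and \eqref{rep}, $T(f)$
is defined and equals $I_\mu(f)$.

Integrating $f'$ along radii gives $M_\infty(1-x,f)\,w_1(x)\le\|f\|_\B$.
Also, $|1-z|\le|1-tz|+1-t\le2|1-tz|$, so that $|1-tz|\ge\max(1-t,y)$ with
$y=|1-z|/2$. Lemma~\ref{comp} now yields $|T(f)(0)|\le2K_1\|f\|_\B$ and
\begin{align*}
|T(f)'(z)|&\le\int_{[0,1)}\frac{M_\infty(t,f)}{\max(1-t,y)^2}\,d\mu(t)\\
&\le2K_1\|f\|_\B\int_0^\infty\frac{dx}{\max(x,y)^2}
=8K_1\|f\|_\B\,|F'(z)|.
\end{align*}
Since $F\in Q_{s_2}$, the operator $T$ is bounded from $\B$, and hence from
$Q_{s_1}$, into $Q_{s_2}$.

\smallskip
\emph{Necessity in \textup{(i)}, and \textup{(ii)}.} Suppose that $g$ has
nonnegative Taylor coefficients and that $T(g)$ is defined. Then
$T(g)=I_\mu(g)$, and for $\frac12\le b<1$,
\begin{equation}\label{test}
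\|T(g)\|_\B\ge(1-b^2)\int_{[b,1)}\frac{t\,g(t)}{(1-bt)^2}\,d\mu(t)
\ge\frac{g(b)\,\mu([b,1))}{4(1-b)}.
\end{equation}
As $\mu$ is finite, only these values of $b$ matter. In (i) we have
$T(F)\in Q_{s_2}\subset\B$, so \eqref{test} with $g=F$ gives $K_1<\infty$.

In (ii) take $g(z)=\log\frac1{1-bz}$ and put $L=g(b)=\log\frac1{1-b^2}$.
The standard estimate
$\int_\D(1-|z|^2)^{p-2}|1-bz|^{-p}\,dA(z)\le C_pL$ for $\frac12\le b<1$
\cite[Lemma~3.10]{Zhu} gives $\|g\|_{B^p}^p\le C_pL$. So the left side of
\eqref{test} is $O(L^{1/p})$, and
$\mu([b,1))=O\big((1-b)L^{1/p-1}\big)$, as required.
\end{proof}

\end{document}
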